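\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\usepackage[ruled,vlined]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\title{Online Fair Allocation with Adversarial Input:\\ The Exact Ratio of Greedy and Optimal Best-of-Many-Worlds Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the online allocation of indivisible items to $n$ agents with additive values. Yang, Liao and Kroer showed that the integral greedy algorithm, which is PACE without projection, has a horizon-independent competitive ratio for Nash welfare when all nonzero values lie in $[\eps,1]$. We determine this asymptotic ratio for every $n$ and $\eps$: it equals $\prod_{k=0}^{n-1}\bigl(1+k(1+2\log\frac1\eps)\bigr)^{1/n}$, which is unbounded as $\eps\to0$. We then remove the restriction on the values. A deterministic variant of PACE, whose bids include a correction for envy, is asymptotically envy-free and $n$-competitive on all inputs with values in $[0,1]$. It also keeps the $O(\log T/T)$ convergence of PACE on i.i.d.\ input and tolerates nonstationarity. Finally, we prove that no online algorithm, even a randomized and fractional one, has a ratio below $n$.
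\end{abstract}

\section{Introduction}

In \emph{online fair allocation}, $T$ items arrive one at a time, and each must be given at once to one of $n$ agents. The standard objective is the \emph{Nash welfare} (NW), the geometric mean of the utilities. The designer rarely knows whether the arrivals will be i.i.d., nonstationary or adversarial, so one would like a single algorithm that does well in all three worlds.

The leading candidate is PACE \cite{GPK21}. Without its projection step, PACE is the \emph{integral greedy algorithm}, which gives each item to the agent whose utility would grow by the largest factor. It converges to the offline optimum on stochastic input \cite{YLGK24}. For adversarial input, Yang, Liao and Kroer \cite{YLK23} assumed that all nonzero values lie in $[\eps,1]$. They proved that the multiplicative envy is asymptotically at most
\[
\kappa:=1+2\log(1/\eps),
\]
and that the competitive ratio for NW is at most $\lambda\,(n!)^{(1+\alpha)/n}$ for every $\alpha>0$, with an unspecified constant $\lambda$. The later paper \cite{YLGK24} gives an explicit bound of order $\kappa n$. No online algorithm has a ratio below $(n!)^{1/n}\approx n/e$ \cite{YLK23}. This leaves the following question.
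\begin{center}
\emph{How much does PACE lose on adversarial input, and must a best-of-many-worlds algorithm lose as much?}
\end{center}

Our first contribution is the exact asymptotic ratio of the greedy algorithm,
\[
\rho(n,\eps):=\prod_{k=0}^{n-1}(1+k\kappa)^{1/n}.
\]
For fixed $\eps$ this is $(1+o(1))\kappa n/e$. The factor $\kappa$ is therefore a real loss of the algorithm.

Our second contribution shows that this loss can be avoided. We define \emph{envy-corrected PACE} (EC-PACE), a deterministic integral algorithm that does not know $T$, $\eps$ or the input model. On every input with values in $[0,1]$, an agent whose total value for all items is $V_i$ has additive envy $\widetilde O(\sqrt{V_i})$. The asymptotic competitive ratio of EC-PACE is at most
\[
\sigma(n,\eps):=\prod_{k=0}^{n-1}\min\{n,\;k+1/\eps\}^{1/n}\le n,
\]
where $\eps=0$ is now allowed. On stochastic input EC-PACE converges to the offline optimum.

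Our third contribution is a matching lower bound: for unrestricted values, every online algorithm has ratio at least $n$. Thus one algorithm has optimal asymptotic envy, the optimal adversarial ratio, and asymptotically optimal NW on i.i.d.\ input. Its ratio is also optimal at $\eps=1$, and optimal up to a factor $1+o(1)$ when $n\eps\to\infty$. Table~\ref{tab} lists the results.

\begin{table}[t]
\centering\small
\begin{tabular}{llllc}
\toprule
Algorithm & Input & Measure & Bound & Theorem\\
\midrule
Integral greedy & values in $\{0\}\cup[\eps,1]$ & ratio for NW & exactly $\rho(n,\eps)$ & \ref{thm:greedy-up}, \ref{thm:greedy-low}\\
\midrule
EC-PACE & values in $[0,1]$ & multiplicative envy & $1$ & \ref{thm:envy}\\
 & values in $[0,1]$ & ratio for NW & exactly $n$ & \ref{thm:nw}, \ref{thm:lower}\\
 & values in $\{0\}\cup[\eps,1]$ & ratio for NW & at most $\sigma(n,\eps)$ & \ref{thm:nw}\\
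 & i.i.d. & mean-square error & $O(\log T/T)$ & \ref{thm:stoch}\\
 & $\delta$-nonstationary & mean-square error & $O(\delta+\log T/T)$ & \ref{thm:stoch}\\
\midrule
Any algorithm & values in $[0,1]$ & ratio for NW & at least $n$ & \ref{thm:lower}\\
\bottomrule
\end{tabular}
\caption{Summary of results. The adversarial bounds are asymptotic. The nonstationary bound is shown for a fixed range of dependence.}
\label{tab}
\end{table}

\subsection{Related Work}

\paragraph{The PACE algorithm.}
Gao, Peysakhovich and Kroer \cite{GPK21} introduced PACE for i.i.d.\ input and analyzed it as dual averaging \cite{Xiao10}. Liao, Gao and Kroer \cite{LGK22} extended the analysis to corrupted, ergodic and periodic input. The closest works to ours are \cite{YLK23} and its journal version \cite{YLGK24}, whose adversarial guarantees need either bounded value ratios or seed utilities. We reuse the envy argument of \cite{YLK23} in Lemma~\ref{lem:envy}. Our stochastic analysis follows the dual-averaging viewpoint and the input models of these papers.

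\paragraph{Online Nash welfare.}
Splitting every item equally is $n$-competitive, and Banerjee, Gkatzelis, Gorokh and Jin \cite{BGGJ22} proved an $\Omega(n)$ lower bound. (Their $\Omega(T)$ bound lets $n$ grow with $T$.) Logarithmic ratios are possible with predictions or further assumptions \cite{ABJ10,BGGJ22,HLSW23}. For divisible items with binary values, Banerjee, Deo-Campo Vuong and Kleinberg \cite{BDK26a,BDK26b} recently proved that water-filling has the optimal ratio $(n!)^{1/n}$. This matches the case $\eps=1$ of Theorem~\ref{thm:greedy-up}, a case already treated in \cite{YLK23}. We know of no earlier exact ratio for $\eps<1$, and of no lower bound that reaches $n$ for all algorithms.

\paragraph{Online envy minimization.}
Benad\`e, Kazachkov, Procaccia and Psomas \cite{BKPP18} used an exponential potential to obtain additive envy $\widetilde O(\sqrt T)$, and showed that the exponent $1/2$ is optimal. Their algorithm makes no attempt at efficiency. Zeng and Psomas \cite{ZP20} achieved fairness and Pareto efficiency together for a known distribution. They also showed that, against an adversary, an algorithm \emph{with vanishing envy} cannot be more than $1/n$-Pareto efficient. Our lower bound for NW places no fairness requirement on the algorithm.

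\paragraph{Online optimization with long-term constraints.}
Adding the drift of a potential to a reward is the drift-plus-penalty method \cite{Neely10}. Sinha and Vaze \cite{SV24} use exponential potentials for adversarial constraints, and potentials of the shape $\exp(D/\sqrt N)$ appear in parameter-free online learning \cite{SM12}. We borrow these ideas. The added difficulties here are that NW is not separable over time and that each agent needs a guarantee on her own scale.

\section{Setup}

\subsection{Online Fair Allocation}

There are $n\ge2$ agents of equal weight. In round $t\in[T]$ the algorithm sees $v^t\in[0,1]^n$ and allocates item $t$. An item with $v^t=0$ goes to an arbitrary agent and affects no utility. Let $A_j^t$ be the bundle of agent $j$ after round $t$, and put
\[
U_i(A)=\sum_{s\in A}v_i^s,\qquad U_i^t=U_i(A_i^t),\qquad V_i^t=U_i([t]),\qquad D_{ij}^t=U_i(A_j^t)-U_i^t .
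\]
We call $V_i^t$ the \emph{monopolistic utility} and $D_{ij}^t$ the \emph{additive envy}. The superscript is dropped when $t=T$, and $V_{\min}=\min_iV_i$. The \emph{multiplicative envy} is $U_i(A_j)/U_i$. Logarithms are natural.

Let $\NW=(\prod_iU_i)^{1/n}$. Let $\NW^\star$ be the largest Nash welfare of a fractional offline allocation, attained with utilities $U_i^\star$. This allocation is envy-free \cite{EG59}, so $U_i^\star\ge V_i/n$.

For $\eps\in[0,1]$, let $\mathcal V_\eps$ be the set of inputs, of any length, whose values lie in $\{0\}\cup[\eps,1]$. Thus $\mathcal V_0$ contains all inputs. As in \cite{YLK23}, we let the monopolistic utilities tend to infinity, at arbitrary and possibly different rates. The \emph{asymptotic competitive ratio} of an algorithm is
\[
\CR(\eps)=\lim_{V\to\infty}\ \sup\bigl\{\NW^\star/\NW:\ v\in\mathcal V_\eps,\ V_{\min}\ge V\bigr\}.
\]
For a randomized algorithm, $\NW$ is replaced by its expectation.

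\subsection{Algorithms}

The \emph{integral greedy algorithm} gives item $t$ to an agent who maximizes $v_i^t/U_i^{t-1}$ among those with $v_i^t>0$. Division by zero gives $+\infty$, and ties are broken arbitrarily.

EC-PACE adds a multiplier $\lambda_{ij}\ge0$ for each ordered pair $i\ne j$ to the pacing multipliers $\beta_i$. Agent $k$ bids
\begin{equation}\label{eq:bid}
b_k(v;\beta,\lambda)=\beta_kv_k+\sum_{j\ne k}\bigl(\lambda_{kj}v_k-\lambda_{jk}v_j\bigr).
\end{equation}
Her bid rises when she envies others and falls when others envy her. The algorithm has an exponent $a\in[1/2,1)$. The default is $a=1/2$; larger values matter only for the lower-order term in Theorem~\ref{thm:stoch}. Define
\[
N_i^t=4+V_i^t,\qquad w(D,N)=N^{-2}\exp(D/N^a),\qquad \omega_t=\exp(-\log^2t).
\]

\begin{algorithm}[h]
\caption{Envy-Corrected PACE (EC-PACE)}
\For{$t=1,2,\dots$}{
If $\min_jN_j^{t-1}\ge\sqrt t$, set $\beta_i^t=t/(1+U_i^{t-1})$ for all $i$. Otherwise set $\beta^t=0$.

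Set $\lambda_{ij}^t=\omega_t\,(N_i^{t-1})^{-a}\,w(D_{ij}^{t-1},N_i^{t-1})$ for all $i\ne j$.

Give item $t$ to an agent who maximizes $b_k(v^t;\beta^t,\lambda^t)$ among those with $v_k^t>0$.
}
\end{algorithm}

The test in the first line makes each agent's envy bound independent of $T$. The factor $\omega_t$ lets the algorithm recover quickly from a corrupted stretch of input.

\section{Analysis of the Integral Greedy Algorithm}\label{sec:greedy}

Throughout this section $\eps>0$ and the input lies in $\mathcal V_\eps$. Omitted proofs are in Appendix~\ref{app:greedy}.

\subsection{Envy Analysis for Greedy}

We need the envy bound of \cite{YLK23} at every time and with an explicit error. If $q\ge0$ is nonincreasing, then
\begin{equation}\label{eq:riemann}
\sum_{s\in A_j^t}v_j^s\,q(U_j^{s-1})\le q(0)+\int_0^{U_j^t}q(u)\,du .
\end{equation}
Indeed, the term of round $s$ exceeds the integral over $[U_j^{s-1},U_j^s]$ by at most $q(U_j^{s-1})-q(U_j^s)$, and these errors telescope.

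For $h\ge0$, let $q_h(0)=1/\eps$, let $q_h(u)=\min\{1/\eps,h/u\}$ for $0<u\le h/\eps$, and let $q_h(u)=0$ for $u>h/\eps$. Then $\int_0^\infty q_h=\kappa h$.

\begin{lemma}\label{lem:envy}
For all $t$ and all $i\ne j$, the greedy algorithm satisfies $U_i(A_j^t)\le\kappa U_i^t+1/\eps$.
\end{lemma}

\begin{proof}
Put $h=U_i^t$, and take $s\in A_j^t$ with $v_i^s>0$. Then $v_i^s/v_j^s\in[\eps,1/\eps]$. If $U_j^{s-1}>0$, the greedy rule also gives $v_i^s/v_j^s\le h/U_j^{s-1}$. Hence $v_i^s\le v_j^sq_h(U_j^{s-1})$, and \eqref{eq:riemann} applies.
\end{proof}

\subsection{Nash Welfare Analysis for Greedy}

\begin{theorem}[Upper Bound for Competitive Ratio]\label{thm:greedy-up}
On every input in $\mathcal V_\eps$ with $V_{\min}>0$, the greedy algorithm satisfies
\[
\NW\ge\Bigl(1-\frac{2n^2}{\eps V_{\min}}\Bigr)\frac{\NW^\star}{\rho(n,\eps)} .
\]
In particular, $\CR(\eps)\le\rho(n,\eps)$.
\end{theorem}

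The idea is to follow, over time, each agent's ratio of benchmark utility to greedy utility. The product of these ratios cannot increase while all of them exceed $1$. At the last increase, some agent therefore has ratio at most $1$. We remove that agent, which costs every other agent at most $\kappa$, and repeat.

Fix a partition $A_1^\star,\dots,A_n^\star$ of the items. For $i\in S\subseteq[n]$, put
\[
Y_i^S(t)=\sum_{j\in S}U_i(A_i^\star\cap A_j^t),
\]
and let $r_i^S(t)$ be the least $r\ge1$ such that
\begin{equation}\label{eq:r}
Y_i^S(t)\le rU_i^t+(|S|-1)/\eps .
\end{equation}
If $U_i^t=0$, then $r=1$ works by Lemma~\ref{lem:envy}. So $r_i^S(t)$ is well defined. If it exceeds $1$, then $U_i^t>0$ and \eqref{eq:r} holds with equality. Lemma~\ref{lem:envy} also gives
\begin{equation}\label{eq:remove}
r_i^S(t)\le r_i^{S\setminus\{j\}}(t)+\kappa\qquad\text{for } j\in S\setminus\{i\}.
\end{equation}

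\begin{lemma}\label{lem:key}
For every $S\subseteq[n]$, $t\ge0$ and $z\ge0$,
\[
\prod_{i\in S}\bigl(z+r_i^S(t)\bigr)\le\prod_{k=0}^{|S|-1}(z+1+k\kappa).
\]
\end{lemma}

\begin{proof}
We use induction on $|S|$ and, for fixed $S$, on $t$. The cases $S=\emptyset$ and $t=0$ are immediate. Suppose greedy gives item $t$ to $j$, and let $t\in A_i^\star$. If $v^t=0$ or $j\notin S$, no factor changes. So assume $j\in S$ and $v_j^t>0$. We drop the superscript $S$.

\emph{Case 1: $r_j(t)=1$.} By \eqref{eq:remove}, the product is at most
\[
(z+1)\prod_{l\in S\setminus\{j\}}\bigl(z+\kappa+r_l^{S\setminus\{j\}}(t)\bigr).
\]
The induction hypothesis for $S\setminus\{j\}$ and $z+\kappa$ gives the claim.

\emph{Case 2: $r_j(t)>1$.} We show that the product does not increase in round $t$. Equality in \eqref{eq:r} gives
\[
Y_j(t-1)\ge Y_j(t)-v_j^t>r_j(t)\,U_j^{t-1}+(|S|-1)/\eps .
\]
Hence $r_j(t-1)>r_j(t)>1$ and $U_j^{t-1}>0$. If $i=j$ or $i\notin S$, no other factor changes and we are done.

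Otherwise put $x=v_j^t/U_j^{t-1}$. Since $Y_j$ is unchanged, $r_j(t-1)=(1+x)\,r_j(t)$. The greedy rule gives $v_i^t\le xU_i^{t-1}$, so $r_i(t)\le r_i(t-1)+x$. Therefore
\[
\frac{z+r_i(t)}{z+r_i(t-1)}\le1+\frac{x}{z+1}\le1+\frac{x\,r_j(t)}{z+r_j(t)}=\frac{z+r_j(t-1)}{z+r_j(t)} .
\]
All other factors are unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy-up}]
The complete fractional allocations with utilities $U^\star$ form a polytope defined by nonnegativity and $T+n$ equations. A vertex has at most $T+n$ nonzero entries, so it splits at most $n$ items. Assigning the split items arbitrarily gives a partition with $U_i(A_i^\star)\ge U_i^\star-n$. By \eqref{eq:r},
\[
r_i^{[n]}(T)\,U_i\ge U_i^\star-\frac{2n}{\eps}\ge\Bigl(1-\frac{2n^2}{\eps V_{\min}}\Bigr)U_i^\star .
\]
If the last expression is not positive, there is nothing to prove. Otherwise multiply over $i$ and apply Lemma~\ref{lem:key} with $S=[n]$ and $z=0$.
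\end{proof}

The bound is attained.

\begin{theorem}[Lower Bound for Competitive Ratio]\label{thm:greedy-low}
For every $n$, every $\eps\in(0,1]$ and every tie-breaking rule, the greedy algorithm has $\CR(\eps)\ge\rho(n,\eps)$.
\end{theorem}

\paragraph{Proof Sketch.}
The agents reach their final utilities one after another, on widely separated scales. Once agent $i$ has reached hers, each later agent narrowly outbids her on items that are worth $\kappa U_i$ to her in total. The offline allocation then gives her about $(1+(n-i)\kappa)U_i$. \hfill$\square$

\subsection{Nash Welfare Analysis for PACE with Projection}

The paper \cite{YLK23} also studies PACE with average utilities projected to $[\ell,1]$. This algorithm gives the first item to an agent who values it most, and item $t\ge2$ to a maximizer of $v_i^t/\max\{U_i^{t-1},\ell(t-1)\}$. Assuming $V_i\ge cT$ for all $i$, that paper proves the ratio $\kappa/c$ and asks whether it can be improved. The dependence on $1/c$ is in fact at most logarithmic.

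\begin{proposition}\label{prop:proj}
Fix $c>0$ and $0\le\ell<c/(n\kappa)$. On inputs in $\mathcal V_\eps$ with $V_{\min}\ge cT$, PACE with projection satisfies $\NW^\star/\NW\le1+\log\frac{\kappa}{c\eps}+o(1)$ as $T\to\infty$.
\end{proposition}

Since $\kappa\eps^2\le1$, this covers the range of $\ell$ allowed in \cite{YLK23}.

\section{Analysis of Envy-Corrected PACE}\label{sec:ec}

The input is now arbitrary unless we say otherwise. Omitted proofs are in Appendix~\ref{app:ec}.

\subsection{Envy Analysis for EC-PACE}

Let $u_i^t=U_i^t-U_i^{t-1}$ and $d_{ij}^t=D_{ij}^t-D_{ij}^{t-1}$. Let $b^*(v;\beta,\lambda)=\max_{k:v_k>0}b_k(v;\beta,\lambda)$ be the winning bid, with $b^*=0$ if $v=0$.

When we sum \eqref{eq:bid} over the agents with $v_k>0$, every negative term is cancelled by a positive one. Hence $b^*\ge0$ whenever $\beta,\lambda\ge0$. In particular,
\begin{equation}\label{eq:win}
b^*(v^t;\beta^t,\lambda^t)=\langle\beta^t,u^t\rangle-\langle\lambda^t,d^t\rangle\ge0 .
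\end{equation}
We use the potential $\Phi_t=\sum_{i\ne j}w(D_{ij}^t,N_i^t)$.

\begin{lemma}\label{lem:drift}
There are numbers $\xi_t\ge0$ with $\sum_t\xi_t\le n^2/32$ such that $\Phi_t-\Phi_{t-1}\le\langle\lambda^t,d^t\rangle/\omega_t+\xi_t$.
\end{lemma}

Since $\Phi_0\le n^2/16$, the lemma and \eqref{eq:win} give
\begin{equation}\label{eq:leak}
\Phi_t\le n^2+\sum_{s\le t}\langle\beta^s,u^s\rangle/\omega_s .
\end{equation}

\begin{theorem}[Upper Bound for Envy]\label{thm:envy}
Let $\Delta(V)=9(V+4)^a\log^2\bigl(n(V+4)\bigr)$. On every input and at every time $t$, EC-PACE satisfies
\[
D_{ij}^t\le\Delta(V_i^t)\qquad\text{and}\qquad U_i^t\ge V_i^t/n-\Delta(V_i^t)\qquad\text{for all }i\neq j.
\]
In particular, the multiplicative envy of agent $i$ is at most $1+o(1)$ as $V_i\to\infty$.
\end{theorem}

\begin{proof}
Put $N=N_i^t\ge4$. If $s\le t$ and $\beta^s\ne0$, then $s\le N^2$. For such $s$ we have $\langle\beta^s,u^s\rangle\le N^2$ and $1/\omega_s\le\exp(4\log^2N)$. By \eqref{eq:leak},
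\[
w(D_{ij}^t,N)\le\Phi_t\le(1+n^2)\,N^4\exp(4\log^2N).
\]
Taking logarithms gives
\[
D_{ij}^t/N^a\le4\log^2N+6\log N+\log(1+n^2)\le9\log^2(nN).
\]
The second claim follows from $V_i^t=\sum_jU_i(A_j^t)$.
\end{proof}

For $a=1/2$, the exponent of $V_i$ is optimal by \cite{BKPP18}.

\subsection{Nash Welfare Analysis for EC-PACE}

\begin{theorem}[Upper Bound for Competitive Ratio]\label{thm:nw}
EC-PACE has $\CR(\eps)\le\sigma(n,\eps)$ for all $\eps\in[0,1]$, where $\sigma(n,0)=n$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:envy}, $U_i(A_j)\le(1+\eta)U_i$ for all $i,j$, where $\eta\to0$ uniformly as $V_{\min}\to\infty$. Thus $U_i^\star\le V_i\le(1+\eta)nU_i$ for every $i$. This settles the case $\eps=0$.

Let $\eps>0$. Let $y_{ij}$ be the utility that agent $i$ derives from the items of $A_j$ in the offline optimum. Then $y_{ij}\le(1+\eta)U_i$. Agent $j$ has value at least $\eps$ for every nonzero item that she receives, so $\sum_iy_{ij}\le U_j/\eps$. For any nonempty $S\subseteq[n]$ it follows that
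\[
\sum_{i\in S}U_i^\star=\sum_{j\in S}\sum_{i\in S}y_{ij}+\sum_{i\in S}\sum_{j\notin S}y_{ij}\le(1+\eta)\Bigl(\frac1\eps+n-|S|\Bigr)\sum_{i\in S}U_i .
\]
So some $i\in S$ has $U_i^\star/U_i\le(1+\eta)\min\{n,\ n-|S|+1/\eps\}$. Start with $S=[n]$, remove such agents one at a time, and multiply the bounds.
\end{proof}

\begin{theorem}[Lower Bound for All Algorithms]\label{thm:lower}
Let $K\ge4$ be an integer and let $\eps\le\exp(-K^{2n})$. Every online algorithm has $\CR(\eps)\ge(1-3/K)\,n$, even if it is randomized, may split items and knows $T$. In particular, $\CR(0)\ge n$.
\end{theorem}

\paragraph{Proof Sketch.}
Let the agents' values grow geometrically, at very different rates. The agents then care about nearly disjoint stretches of the past, so the offline optimum gives each of them almost $V_i$. Online, $U_i/V_i$ is essentially a moving average of the shares that agent $i$ has received. These averages sum to at most about $1$ at some time, and the input stops then. \hfill$\square$

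\medskip
We now compare $\sigma$ with the lower bound $(n!)^{1/n}$, which holds for every $\eps$ \cite{YLK23}. We have $\sigma(n,1)=(n!)^{1/n}$, and always $\sigma\le n\le e\,(n!)^{1/n}$. If $m=\lceil1/\eps\rceil-1$ lies in $[1,n-1]$, then $\sigma^n\le n!\,n^m/m!$, so
\[
\sigma(n,\eps)\le(en/m)^{m/n}\,(n!)^{1/n}.
\]
Hence EC-PACE is optimal up to a factor $1+o(1)$ when $n\eps\to\infty$. When $n\eps\to0$, the same is true among algorithms with vanishing envy. This follows from the next statement, a quantitative form of the construction of Zeng and Psomas \cite{ZP20}.

\begin{proposition}\label{prop:zp}
Let $\eps>0$. A deterministic algorithm with additive envy $o(T)$ on $\mathcal V_\eps$ has $\CR(\eps)\ge n/(1+(n-1)\eps)$.
\end{proposition}

\subsection{Performance Under Stochastic Input}

Let $\F_s$ be the $\sigma$-field generated by $v^1,\dots,v^s$, and let $\TV$ denote total variation distance. Fix a distribution $Q$ on $[0,1]^n$ with $\mu:=\min_i\E_Qv_i>0$. Let $u^Q$ be the vector of expected per-item utilities under the NW-maximizing allocation rule for $Q$.

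\begin{definition}\label{def:stat}
Let $\iota\ge1$ be an integer. A random input is \emph{$(\iota,\delta)$-stationary around $Q$} if there are a fixed partition of $[T]$ into sets $P$ and fixed integers $s(P)\ge0$ with the following properties.
\begin{itemize}
\item Every $t\in P$ satisfies $s(P)<t\le s(P)+\iota$.
\item Let $Q_P$ be the average over $t\in P$ of the conditional law of $v^t$ given $\F_{s(P)}$. Then $\sum_P|P|\,\TV(Q_P,Q)\le\delta T$ almost surely.
\end{itemize}
\end{definition}

This covers the models of \cite{GPK21,LGK22,YLGK24}. An i.i.d.\ input has $\iota=1$ and $\delta=0$, and an independent corrupted input has $\iota=1$. For block-independent or periodic input, the sets $P$ are the blocks. For ergodic input, take singletons with $s(\{t\})=\max\{t-\iota,0\}$; the first $\iota$ rounds add at most $\iota/T$ to $\delta$.

\begin{theorem}[Convergence Under Stochastic Input]\label{thm:stoch}
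There is a constant $C=C(n,\mu,a)$ such that, on every $(\iota,\delta)$-stationary input around $Q$ with $T\ge3$, EC-PACE satisfies
\[
\max\Bigl\{\E\bigl\|U/T-u^Q\bigr\|_2^2,\ \ \E\sum_i\log\frac{1+U_i^\star}{1+U_i}\Bigr\}\le C\Bigl(\delta+\frac{\iota\log T+\tau}{T}\Bigr).
\]
Here $\tau=e^{C\iota}$ if $a=1/2$, and $\tau=\iota^{1/(2a-1)}$ if $a>1/2$.
\end{theorem}

For i.i.d.\ input this is the rate $O(\log T/T)$ known for PACE. The term $\tau$ does not depend on $T$, and $a=3/4$ gives $\tau=\iota^2$. For ergodic input, our dependence on $\iota$ is weaker than the $\widetilde O(\delta+\iota/T)$ bound for PACE in \cite{YLGK24}.

\paragraph{Proof Sketch.}
Theorem~\ref{thm:envy} keeps the average utilities away from zero, so the pacing multipliers are bounded and move slowly. The NW-maximizing rule of any distribution is envy-free, so the correction terms never lower the expected bid of that rule. The expected winning bid is therefore large enough for the dual-averaging argument. The correction terms that the algorithm actually pays telescope by Lemma~\ref{lem:drift}. \hfill$\square$

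\section{Conclusion}

We found the exact adversarial ratio of the integral greedy algorithm. We also showed that a best-of-many-worlds guarantee needs no lower bound on nonzero values: EC-PACE is asymptotically envy-free, has the optimal ratio $n$, and converges on stochastic input.

Two questions remain open. First, for $0<\eps<1$ we have not determined the best ratio over all online algorithms. It lies between $(n!)^{1/n}$ and $\sigma(n,\eps)$, which differ by a factor of at most $e$, and it tends to $n$ as $\eps\to0$. Second, we treated only equal weights. The inequality in Case 2 of Lemma~\ref{lem:key} does not carry over directly to unequal ones.

\appendix

\section{Missing Proofs in Section~\ref{sec:greedy}}\label{app:greedy}

\subsection{Proof of Theorem~\ref{thm:greedy-low}}

The construction combines the two-agent envy instance of \cite{YLK23} with the separated scales used in their $(n!)^{1/n}$ bound. Fix $n$ and $\eps$, and let $M\to\infty$. Here $U_j$ denotes the current utility of agent $j$. Phase $i=1,\dots,n$ has two parts.
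\begin{enumerate}
\item[(a)] Send items of value $1$ to agent $i$ and $0$ to all others, until $U_i\ge M^i$. Call the resulting utility $h_i$.
\item[(b)] For each $j>i$ in turn, repeat the following while $U_j+1\le h_i/\eps$. Send an item valued only by $i$ and $j$, with $v_i/v_j=q_{h_i}(U_j+1)$ and $\max\{v_i,v_j\}=1$.
\end{enumerate}
In (b) the ratio $v_i/v_j$ lies in $[\eps,1/\eps]$, so the input is in $\mathcal V_\eps$. Agent $j$ is the unique winner, because $v_i/h_i\le v_j/(U_j+1)<v_j/U_j$. Each loop therefore ends, with $U_j\le h_i/\eps$.

By induction, all agents $j\ge i$ start phase $i$ with utility $O(M^{i-1})$. Hence $h_i=M^i+O(1)$. This is the final utility of agent $i$, and $V_{\min}\ge M$.

The items in (a) are worth $h_i-O(M^{i-1})$ to agent $i$. An item in (b) is worth
\[
v_j\,q_{h_i}(U_j+1)\ge\int_{U_j+1}^{U_j+1+v_j}q_{h_i}(u)\,du
\]
to her. For fixed $j$, these intervals cover $[0,h_i/\eps]$ except for an initial segment of length $O(M^{i-1})$. So the items sent for $j$ are worth at least $\kappa h_i-O(M^{i-1})$ to agent $i$.

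Giving all of phase $i$ to agent $i$ thus yields utility at least $(1+(n-i)\kappa-o(1))\,h_i$. Multiplying over $i$ proves the theorem. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop:proj}}

Fix $i$ and put $h=\max\{U_i,\ell T\}$. If $s\in A_j$, $v_i^s>0$ and $U_j^{s-1}>0$, the allocation rule gives
\begin{equation}\label{eq:proj}
v_i^s/h\le v_j^s/U_j^{s-1}.
\end{equation}
As in Lemma~\ref{lem:envy}, it follows that $U_i(A_j)\le\kappa h+1/\eps$. Hence $cT\le V_i\le n\kappa h+n/\eps$. For large $T$ this forces $h>\ell T$, so $h=U_i$. Consequently $m:=\min_iU_i\ge cT/(n\kappa)-1/\eps$.

We finish by summing prices, as in \cite{ABJ10,BGGJ22}. For $s\in A_j$, inequality \eqref{eq:proj} and the bound $v_i^s\le v_j^s/\eps$ give
\[
\max_i\frac{v_i^s}{U_i}\le v_j^s\min\Bigl\{\frac1{U_j^{s-1}},\frac1{\eps m}\Bigr\}.
\]
By the AM--GM inequality and \eqref{eq:riemann},
\[
\frac{\NW^\star}{\NW}\le\frac1n\sum_i\frac{U_i^\star}{U_i}\le\frac1n\sum_s\max_i\frac{v_i^s}{U_i}\le\frac1n\sum_j\Bigl(1+\log\frac{U_j}{\eps m}+\frac1{\eps m}\Bigr).
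\]
Since $\sum_jU_j\le T$, concavity bounds the right side by $1+\log\frac{T}{n\eps m}+o(1)\le1+\log\frac{\kappa}{c\eps}+o(1)$. \hfill$\square$

\section{Missing Proofs in Section~\ref{sec:ec}}\label{app:ec}

\subsection{Proof of Lemma~\ref{lem:drift}}

Fix a pair $(i,j)$ and a round $t$. Write $D=D_{ij}^{t-1}$, $d=d_{ij}^t$, $v=v_i^t$, $N=N_i^{t-1}$ and $N'=N+v$. Note that $|d|\le v\le1$ and $N\ge4$.

Put $X=\exp((D+d)/N^a)$ and $\pi=(N/N')^a\in[N/N',1]$. By concavity, $X^\pi\le\pi X+1-\pi\le X+v/N'$. With $y=d/N^a$, we get
\[
w(D+d,N')=\frac{X^\pi}{N'^2}\le w(D,N)\,\frac{e^y}{(1+v/N)^2}+\frac{v}{N'^3}.
\]
Now $|y|\le1/2$ and $y^2\le v/N$. Hence $(1+v/N)^{-2}\le e^{-v/N}\le e^{-y^2}$, and $e^{y-y^2}\le1+y$. Therefore
\[
w(D+d,N')\le w(D,N)+\lambda_{ij}^t\,d/\omega_t+v/N'^3 .
\]
Sum over all pairs and take $\xi_t=n\sum_iv_i^t/(N_i^t)^3$. Then $\sum_t\xi_t\le n^2\int_4^\infty x^{-3}dx=n^2/32$. \hfill$\square$

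\subsection{Proof of Theorem~\ref{thm:lower}}

Let $m=K^{2n+1}$ and $\theta_i=\exp(-K^{1-2i})$. The full input has $m$ stages of $H$ items each. In stage $s$, agent $i$ values every item at $\theta_i^{m-s}\in[\exp(-K^{2n}),1]$.

Input $I_s$ keeps the first $s$ stages and replaces all later items by zero items. It lies in $\mathcal V_\eps$, and its $V_{\min}$ tends to infinity with $H$. Put $\Lambda_i(s)=H\theta_i^{m-s}/(1-\theta_i)$.

\emph{Online.} Let $z_i^s$ be the expected fraction of stage $s$ that the algorithm gives to agent $i$ on the full input. Then $\sum_iz_i^s\le1$. The algorithm behaves in the same way on the first $s$ stages of $I_s$, so its utilities $U_i(s)$ on $I_s$ satisfy
\[
\frac{\E U_i(s)}{\Lambda_i(s)}=(1-\theta_i)\sum_{s'\le s}\theta_i^{s-s'}z_i^{s'} .
\]
Summing over $s\le m$ and over $i$ gives at most $\sum_{s'}\sum_iz_i^{s'}\le m$. Hence some $s$ with $K^{2n}<s\le m$ has
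\[
\sum_i\frac{\E U_i(s)}{\Lambda_i(s)}\le\frac{m}{m-K^{2n}}=\frac K{K-1}.
\]
By the AM--GM inequality, on this $I_s$ we have $\E\,\NW\le\frac{K}{(K-1)n}\prod_i\Lambda_i(s)^{1/n}$.

\emph{Offline.} Put $g_0=0$ and $g_i=K^{2i}$ for $i\ge1$. Give agent $i$ the stages $s'$ with $g_{i-1}\le s-s'<g_i$. These stages exist because $s>g_n$. Her utility is
\[
\Lambda_i(s)\bigl(\theta_i^{g_{i-1}}-\theta_i^{g_i}\bigr)\ge\Lambda_i(s)\bigl(e^{-1/K}-e^{-K}\bigr)\ge(1-2/K)\,\Lambda_i(s).
\]
The ratio is therefore at least $n(1-1/K)(1-2/K)\ge n(1-3/K)$. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop:zp}}

Use $n$ phases of $H$ items. In phase $k$, agent $k$ has value $1$ and all other agents have value $\eps$. All items after any phase could be replaced by zero items. So after each phase, every agent must hold a $1/n$ share of her monopolistic utility, up to $o(H)$.

Suppose each agent received $H/n+o(H)$ items in each earlier phase. Then each needs at least $H/n-o(H)$ items of the current phase, and so each receives $H/n+o(H)$ of them. By induction, $U_i=(1+(n-1)\eps)H/n+o(H)$ for all $i$. Giving phase $k$ to agent $k$ shows that $\NW^\star\ge H$. \hfill$\square$

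\subsection{Proof of Theorem~\ref{thm:stoch}}

We use the following standard facts about the Eisenberg--Gale program \cite{EG59,GK23}. Let $\nu$ be a finite measure on $[0,1]^n$ with $\int v_i\,d\nu>0$ for all $i$. Some measurable fractional allocation rule $y(v)$ maximizes $\sum_i\log u_i^\nu$, where $u_i^\nu=\int v_iy_i\,d\nu$. Put $p_\nu(v)=\max_iv_i/u_i^\nu$. The rule allocates each $v\ne0$ completely, and only to agents who attain this maximum. It follows that
\[
\int p_\nu y_j\,d\nu=1,\qquad\int p_\nu\,d\nu=n,\qquad\int v_iy_j\,d\nu\le u_i^\nu .
\]
In particular $\mu/n\le u_i^Q\le1$. Define
\[
F^*=\sum_i\log u_i^Q\le0,\qquad B=4n/\mu,\qquad f(v;\beta,\lambda)=b^*(v;\beta,\lambda)-\sum_i(1+\log\beta_i).
\]
Below, $C$ and $O(\cdot)$ hide constants that depend only on $n$, $\mu$ and $a$.

\begin{lemma}\label{lem:dual}
For all $\beta\in[1,B]^n$, all $\lambda\ge0$ and every distribution $Q'$ on $[0,1]^n$,
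\[
\E_{Q'}f(v;\beta,\lambda)\ge F^*-C\,\TV(Q',Q).
\]
\end{lemma}

\begin{proof}
Let $\zeta=\TV(Q',Q)$. If $\zeta\ge\mu/(2n)$, the claim follows from $f\ge-n(1+\log B)$ and $F^*\le0$.

Otherwise let $\nu$ be the minimum of the measures $Q$ and $Q'$. Under $\nu$, the optimal rule for $Q$ gives agent $i$ at least $u_i^Q-\zeta\ge u_i^Q/2$. Hence $\sum_i\log u_i^\nu\ge F^*-C\zeta$. Let $y$ be the optimal rule for $\nu$. Since $b^*\ge0$, and $y$ allocates only to agents with positive value,
\[
\E_{Q'}b^*\ge\int\sum_ky_kb_k\,d\nu=\langle\beta,u^\nu\rangle+\sum_{i\ne j}\lambda_{ij}\Bigl(u_i^\nu-\int v_iy_j\,d\nu\Bigr)\ge\langle\beta,u^\nu\rangle .
\]
Finally, $\beta_iu_i^\nu-1-\log\beta_i\ge\log u_i^\nu$.
\end{proof}

Let $K=K(n,\mu,a)$ be a sufficiently large constant. Let $t_0$ be the least integer with
\begin{equation}\label{eq:t0}
t_0\ge K(\delta T+\iota\log T)\qquad\text{and}\qquad t_0^{2a-1}\log t_0\ge K\iota ,
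\end{equation}
and put $t_1=3t_0$. It suffices to bound both quantities in the theorem by $Ct_0/T$. Both are always at most $C$; for the second, this follows from $U_i^\star\le V_i$ and Theorem~\ref{thm:envy}. So we may assume $T>t_1$.

\paragraph{Step 1. A good event.}
Let $\G$ be the event that $V_i^t\ge\mu t/2$ for all $i$ and all $t\in[t_0,T]$. We claim that $\Pr(\G^c)\le T^{-3}$.

Fix $i$ and $t\ge t_0$, and consider the sets $P$ with $s(P)+\iota\le t$. They lie in $[t]$ and cover $[t-\iota]$. With $Z_P=\sum_{t'\in P}v_i^{t'}-|P|\,\E_{Q_P}v_i$, we get
\[
V_i^t\ge\mu(t-\iota)-\delta T+\sum_PZ_P .
\]
Group the $Z_P$ according to $g=\lfloor s(P)/\iota\rfloor$. There are at most $t/\iota$ groups. The sum of group $g$ has absolute value at most $2\iota$, is $\F_{(g+2)\iota}$-measurable, and has mean zero given $\F_{g\iota}$. So the even groups and the odd groups each form a martingale difference sequence. Azuma's inequality gives
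\[
\Pr\Bigl(\sum_PZ_P<-\mu t/4\Bigr)\le2\exp\bigl(-\mu^2t/(512\iota)\bigr).
\]
The claim follows from \eqref{eq:t0} and a union bound.

On $\G$, for $t_0<t\le T+1$, we have $\min_jN_j^{t-1}\ge\sqrt t$. Theorem~\ref{thm:envy} also gives $U_i^{t-1}\ge\mu t/(4n)$. Hence
\[
\beta_i^t=t/(1+U_i^{t-1})\in[1,B].
\]
Steps 2--4 take place on $\G$.

\paragraph{Step 2. The multipliers move slowly.}
Let $t\in P$ with $s=s(P)\ge t_1$. Then $s\ge t-\iota\ge t/2$. Each round between $s+1$ and $t$ changes $\beta_i$ and $\log\beta_i$ by $O(1/t)$. Also
\[
\log\lambda_{ij}^t=-\log^2t-(2+a)\log N+D/N^a,\qquad\text{where } N=N_i^{t-1},\ D=D_{ij}^{t-1}.
\]
In one round $D$ and $N$ change by at most $1$. Since $|D|\le N$ and $N=\Omega(t)$, each such round changes $\log\lambda_{ij}$ by $O(t^{-a})$. By \eqref{eq:t0}, $\iota t^{-a}\le t^{a-1}\log t/K$, which is small when $K$ is large. Thus
\[
\|\lambda^t-\lambda^{s+1}\|_1\le C\iota t^{-a}\|\lambda^t\|_1\le C\iota t^{-2a}\omega_t\Phi_{t-1}\le R_t,\qquad\text{where } R_t:=\omega_t\Phi_{t-1}\frac{\log t}{t}.
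\]
The last inequality uses \eqref{eq:t0} again. Every bid is $1$-Lipschitz in $(\beta,\lambda)$ for the $\ell_1$ norm, so
\begin{equation}\label{eq:lag}
f(v^t;\beta^t,\lambda^t)+R_t\ge f(v^t;\beta^{s+1},\lambda^{s+1})-C\iota/t .
\end{equation}

\paragraph{Step 3. One round of progress.}
Define
\[
G_t=(t+1)\sum_i\log\frac{1+U_i^t}{t+1},\qquad J_t=G_t-\omega_t\Phi_t .
\]
For $x,z>0$ we have $z\log(x/z)=\min_{\beta>0}\{\beta x-z(1+\log\beta)\}$, with minimizer $\beta=z/x$. Let $t>t_1$. The minimizers for $G_t$ are the $\beta_i^{t+1}$, and using the same values for $G_{t-1}$ gives
\[
G_t-G_{t-1}\ge\sum_i\bigl(\beta_i^{t+1}u_i^t-1-\log\beta_i^{t+1}\bigr)\ge\langle\beta^t,u^t\rangle-\sum_i(1+\log\beta_i^t)-\frac Ct .
\]
Next, $\omega_{t-1}-\omega_t\ge\omega_t\bigl(\log^2t-\log^2(t-1)\bigr)\ge\omega_t(\log t)/t$. So Lemma~\ref{lem:drift} gives
\[
\omega_t\Phi_t-\omega_{t-1}\Phi_{t-1}\le\langle\lambda^t,d^t\rangle+\xi_t-R_t .
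\]
Subtracting and using \eqref{eq:win}, we obtain
\begin{equation}\label{eq:step}
J_t-J_{t-1}\ge f(v^t;\beta^t,\lambda^t)+R_t-\xi_t-C/t .
\end{equation}

\paragraph{Step 4. Summation.}
We have $G_{t_1}\ge-Ct_0$, because $\beta_i^{t_1+1}\le B$. Also $\omega_{t_1}/\omega_{t_0}\le t_0^{-2}$. Splitting the sum in \eqref{eq:leak} at $t_0$ gives
\[
\omega_{t_1}\Phi_{t_1}\le n^2+t_0^2\,\omega_{t_1}/\omega_{t_0}+Bt_1\le Ct_0 .
\]
Thus $J_{t_1}\ge-Ct_0$.

For each $P$, put $f_P=\sum_{t\in P}f(v^t;\beta^{s(P)+1},\lambda^{s(P)+1})$ if $s(P)\ge t_1$ and $\beta^{s(P)+1}\in[1,B]^n$. Put $f_P=0$ otherwise.

Now sum \eqref{eq:step} over $t_1<t\le T$. At most $\iota$ of these rounds belong to a set with $s(P)<t_1$, and for them we use $f\ge-C$. For all other rounds we use \eqref{eq:lag}. Since $\iota\log T\le t_0$, we get
\begin{equation}\label{eq:sum}
G_T\ge J_T\ge\sum_Pf_P-Ct_0\qquad\text{on }\G .
\end{equation}

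\paragraph{Step 5. Expectations.}
On every input, $G_T\ge-CT^2$. Moreover \eqref{eq:leak} gives $\|\lambda^t\|_1\le\omega_t\Phi_{t-1}\le n^2+T^2$, so $\sum_P|f_P|\le CT^3$. As $\Pr(\G^c)\le T^{-3}$, inequality \eqref{eq:sum} yields $\E G_T\ge\sum_P\E f_P-Ct_0$.

The multipliers of round $s(P)+1$ are $\F_{s(P)}$-measurable. By Lemma~\ref{lem:dual},
\[
\E[f_P\mid\F_{s(P)}]\ge|P|\bigl(F^*-C\,\TV(Q_P,Q)\bigr).
\]
This also holds when $f_P$ was set to zero, because the right side is nonpositive. Summing over $P$ and writing $\hat u_i=(1+U_i)/(T+1)$, we obtain
\begin{equation}\label{eq:logs}
\E\sum_i\log(\hat u_i/u_i^Q)\ge-Ct_0/T .
\end{equation}

Now let $U'$ be the utility vector of any feasible allocation, possibly chosen in hindsight, and let $\hat u_i'=(1+U_i')/(T+1)$. Then $\sum_iU_i'/u_i^Q\le\sum_tp_Q(v^t)$. By Definition~\ref{def:stat}, the right side has expectation at most $(n+C\delta)T$. For $x,z\in(0,1]$ we have $\log(x/z)\le x/z-1-(x-z)^2/2$. Therefore
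\begin{equation}\label{eq:upper}
\E\sum_i\log(\hat u_i'/u_i^Q)\le C(\delta+1/T)-\tfrac12\,\E\|\hat u'-u^Q\|_2^2 .
\end{equation}
Combining \eqref{eq:logs} with \eqref{eq:upper} for $U'=U$ bounds the mean-square error, since $|\hat u_i-U_i/T|\le1/T$. Combining \eqref{eq:logs} with \eqref{eq:upper} for $U'=U^\star$ bounds the logarithmic gap. \hfill$\square$

\end{document}
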